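\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbW}{\mathbb W}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\calV}{\mathcal V}
\newcommand{\La}{\Lambda}
\newcommand{\RG}{R\Gamma}
\newcommand{\an}{\mathrm{an}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[Witt vector Schubert varieties]{On the singularities of Witt vector Schubert varieties of type $A_1$}
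\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{1}

Let $F$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$, and let $G$ be a connected reductive $F$-group. The parahoric double cosets in the Bruhat decomposition \cite{Ri} give the Schubert cells in the Witt vector affine flag varieties of Zhu \cite{Zh} and of Bhatt and Scholze \cite{BS}. Their closures, the Schubert varieties, are perfections of projective varieties. Cass and Louren\c{c}o \cite[Conjecture 1.3]{CL} conjecture that every Schubert variety is $\varphi$-rational, i.e.\ that its intersection complex with $\Fp$-coefficients is the shifted constant sheaf. Over Laurent series fields, this follows from the Frobenius splitting properties of models of finite type, cf.\ \cite{Ca}, \cite{FHLR}, \cite{CL}. In characteristic $0$, it is proved in \cite{CL} for small Schubert varieties, such as those on which the parahoric group acts through its reduction modulo $p$. Schubert varieties of large dimension are not covered, even for $\GL_2$ over $\mathbb Q_p$.

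In this paper, we prove the conjecture for all Schubert varieties of all groups of type $A_1$, with no condition on $p$, on the ramification or on the parahoric level. We deduce that convolution of spherical perverse $\Fp$-sheaves for $\GL_2$ preserves perversity. We do not prove the conjecture for groups with a simple factor of higher absolute rank.

The proof uses no Frobenius splitting. A failure of $\varphi$-rationality gives a local cohomology class along a Schubert cell, and this class survives when the cell and the Schubert variety grow together. In the limit, it lives on a space of pairs of Witt vectors without a common zero. Once the zeros are ordered, this space is the complement of an arrangement of divisors in a perfectoid space. The divisors are not algebraic, but each of them is again a space of the same kind, and an induction shows that the class vanishes. The limit is modelled on Gaitsgory's semi-infinite intersection complex \cite{Gai} and on the Zastava spaces of \cite{FM}. The view of primitive Witt vectors as points of a curve is that of \cite{FF}, \cite{FS}, and the induction is the deletion and restriction method for hyperplane arrangements \cite{OT}.

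\smallskip

The conjecture may be checked over $\breve F$, so we assume that $k$ is algebraically closed. Let $\calO$ be the valuation ring of $F$, with uniformizer $\pi$. For a perfect $k$-algebra $R$, put $\bbW(R)=W(R)\otimes_{W(k)}\calO$. An element $h\in\bbW(R)$ is uniquely written as $\sum_{i\geq 0}[h_i]\pi^i$, and we call the $h_i$ its digits. All schemes are perfect, quasi-compact and quasi-separated, and $\varphi$ denotes the Frobenius. The symbols $\bbA^n$, $\bbP^1$ and the words variety, smooth and proper refer to perfections. Unless a sheaf is indicated, cohomology is \'etale cohomology with coefficients in $\Fp$. For $Z\subset Y$ locally closed, $H^i_Z(Y)$ is computed in any open subset containing $Z$ as a closed subset.

\subsection{Statement of the theorem}

\begin{dfn}[{\cite[\S 1.1]{CL}}]
A variety $Y$ is \emph{Cohen-Macaulay} if each of its local rings $(R,\mathfrak m)$ satisfies $H^i_{\mathfrak m}(R)=0$ for $i<\dim R$. It is \emph{$\varphi$-rational} if moreover $H^{\dim R}_{\mathfrak m}(R)$ is always a simple $R[\varphi]$-module.
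\end{dfn}

We use Gabber's perverse $t$-structure on constructible complexes of $\Fp$-sheaves \cite{Ga}. The intersection complex $\IC_Y$ is the intermediate extension of $\Fp[\dim Y]$ from a dense smooth open subset, and it is simple. Shifted pullback along a smooth morphism is $t$-exact and commutes with intermediate extension, cf.\ \cite[\S 2]{Ca}. By \cite[Theorem 1.1]{CL}, see also \cite{BBLSZ}, the variety $Y$ is Cohen-Macaulay (resp.\ $\varphi$-rational) if and only if $\Fp[\dim Y]$ is perverse (resp.\ perverse and simple).

\begin{thm}\label{main}
Assume that all simple factors of $G_{\mathrm{ad}}$ over $\bar F$ are of type $A_1$. Then every Schubert variety $Y$ in every partial Witt vector affine flag variety of $G$ is $\varphi$-rational. Equivalently, $\IC_Y=\Fp[\dim Y]$.
\end{thm}

\subsection{Cohomology with supports}
Let $Y$ be a scheme, and let $Z\subset Y$ be closed with quasi-compact complement. We say that $Z$ has \emph{depth $\geq c$} if the quasi-coherent sheaves $\calH^i_Z(\calO_Y)$ vanish for $i<c$. In a Cohen-Macaulay variety, a closed subset of codimension $\geq c$ has depth $\geq c$. To see this, localize the first nonzero $\calH^i_Z(\calO_Y)$ at a point of its support which has no proper generization in the support.

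\begin{lem}\label{depth}
i) If $Z$ has depth $\geq c$, then $H^i_Z(Y)=0$ for $i<c$, and
\[
H^c_Z(Y)=\Gamma(Y,\calH^c_Z(\calO_Y))^{\varphi=1}.
\]
ii) If $Z$ has depth $\geq c$, and $Y'\to Y$ is a flat morphism whose image contains $Z$, then pullback is injective on $H^c_Z(Y)$.\smallskip\\
iii) Assume that Zariski locally along $Z$ the pair $(Y,Z)$ is of the form $(Y_1\times\bbA^1,Z_1\times\{0\})$, where $Z_1\subset Y_1$ has depth $\geq c-1$. Then $H^i_Z(Y)=0$ for $i\leq c$.
\end{lem}

\begin{proof}
Part i) follows from the Artin-Schreier sequence. The sheaves $\calH^i_Z(\calO_Y)$ commute with flat pullback, and flat local homomorphisms are faithfully flat. This gives ii). In iii), the subset $Z$ has depth $\geq c$, and locally
\[
\calH^c_Z(\calO_Y)=\bigoplus_{e\in\mathbb Z[1/p],\;e>0}\calH^{c-1}_{Z_1}(\calO_{Y_1})\cdot t^{-e}.
\]
The Frobenius maps the summand indexed by $e$ bijectively onto the summand indexed by $pe$. Hence it fixes no nonzero section, and we conclude by i).
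\end{proof}

Let $Y$ be a Cohen-Macaulay Schubert variety of dimension $d$. The perverse sheaf $\Fp[d]$ has its stalks in degree $-d$, so it has no nonzero quotient supported on a proper closed subset. We obtain an exact sequence
\begin{equation}\label{defN}
0\longrightarrow N\longrightarrow\Fp[d]\longrightarrow\IC_Y\longrightarrow 0,
\end{equation}
and $Y$ is $\varphi$-rational if and only if $N=0$. The support of $N$ is a proper closed subset which is stable under every automorphism of $Y$. In particular, it is a union of Iwahori orbits.

\begin{lem}\label{criterion}
Let $Z$ be an Iwahori orbit which is open in the support of $N$, and let $c$ be its codimension in $Y$. Then $H^c_Z(Y)\neq 0$.
\end{lem}

\begin{proof}
A product of affine root groups gives a morphism from an affine space $U$ to the Iwahori group such that, for a suitable $z\in Z(k)$, the orbit map $U\to Z$ is an isomorphism. Up to a shift, the pullback of \eqref{defN} along the projection $U\times Y\to Y$ is the analogous sequence on $U\times Y$. It is thus preserved by the automorphism $(u,y)\mapsto(u,uy)$. Restricting to $U\times\{z\}$, we see that $N|_Z$ has constant cohomology sheaves. Near $Z$, the perverse sheaf $N$ is therefore a nonzero direct sum of copies of $\mathbb F_{p,Z}[d-c]$. The inclusion of one copy into $\Fp[d]$ is a nonzero element of $H^c_Z(Y)$.
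\end{proof}

\subsection{The varieties of lattices}
For $m\geq 0$, let $X_m$ be the functor of finite projective submodules $\La\subset\bbW^2$ of rank $2$ with $\det\La=\pi^m\bbW$. This is a Schubert variety of dimension $m$ for $\GL_2$, and it is projective, cf.\ \cite{Zh}, \cite{BS}. The universal lattice is Zariski locally free. The nonempty closed subsets stable under $\GL_2(\calO)$ are the $\pi^nX_{m-2n}$ with $0\leq 2n\leq m$. The next lemma goes back to \cite[Appendix B]{Zh}.

\begin{lem}\label{cm}
Every product of varieties $X_m$, formed for possibly different rings $\calO$ with residue field $k$, is Cohen-Macaulay.
\end{lem}

\begin{proof}
We treat one factor; in general, take the product of the covers below. Let $M\subset\bbA^{4(m+1)}$ be the scheme of $2\times 2$ matrices over $\bbW/\pi^{m+1}$ whose determinant has valuation $m$. The column span defines a morphism $M\to X_m$. It is faithfully flat because $M\times\bbA^\infty$ is the torsor of bases of $\La$. The fiber over $\La$ is open in $(\La/\pi^{m+1}\bbW^2)^2$, so it has dimension $2m+4$. Hence $\dim M=4(m+1)-m$. As $M$ is cut out by $m$ equations in an open subset, it is the perfection of a complete intersection, and is Cohen-Macaulay. If $y$ is a generic point of the fiber over $x\in X_m$, then $\calO_{M,y}$ and $\calO_{X_m,x}$ have the same dimension, and the local cohomology of the former is a faithfully flat base change of that of the latter.
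\end{proof}

Fix an integer $n\geq 1$. For $m\geq 2n$, let $Z_m=\pi^nX_{m-2n}$ be the locus where $\La\subset\pi^n\bbW^2$. Let $X_m^\circ\subset X_m$ be the open locus where $\La$ contains a vector whose first coordinate has valuation $\leq n$. Then $Z^\circ_m=Z_m\cap X_m^\circ$ consists of the lattices
\begin{equation}\label{cell}
\bbW\cdot\pi^n(1,\zeta)+\pi^{m-n}\bbW^2,\qquad \zeta\in\bbW.
\end{equation}
It is the open orbit in $Z_m$ of the lower triangular Iwahori group, and it has codimension $2n$ in $X_m$. Put
\[
E_m=H^{2n}_{Z_m^\circ}(X_m^\circ).
\]
Our aim is to prove that $E_m=0$.

Let $\tilde X_m$ be the variety of pairs $(\La,\La')\in X_m\times X_{m+1}$ with $\La'\subset\La$, with projections
\[
X_m\overset{a}{\longleftarrow}\tilde X_m\overset{b}{\longrightarrow}X_{m+1}.
\]
The morphism $a$ is the projective bundle of $\La/\pi\La$. The morphism $b$ is proper, and each geometric fiber is a point or $\bbP^1$. As $\RG(\bbP^1)=\Fp$ in characteristic $p$, proper base change gives
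\begin{equation}\label{acyclic}
Rb_*\Fp=\Fp,
\end{equation}
and the same holds for any base change of $b$. Put $\tilde X_m^\circ=b^{-1}(X_{m+1}^\circ)$, which lies in $a^{-1}(X_m^\circ)$. It contains the closed subsets
\[
Z'=a^{-1}(Z_m)\cap\tilde X_m^\circ\quad\subset\quad Z''=b^{-1}(Z^\circ_{m+1}).
\]
Define the transition map as the composition
\begin{equation}\label{trans}
E_m\overset{a^*}{\longrightarrow}H^{2n}_{Z'}(\tilde X_m^\circ)\longrightarrow H^{2n}_{Z''}(\tilde X_m^\circ)\overset{\cong}{\longleftarrow}E_{m+1}.
\end{equation}

\begin{lem}\label{persist}
The transition map $E_m\to E_{m+1}$ is injective.
\end{lem}

\begin{proof}
The morphism $a$ is flat, and $Z'\to Z_m^\circ$ is surjective by \eqref{cell}. So the first map in \eqref{trans} is injective by Lemmas \ref{cm} and \ref{depth} ii).

For the second map, we need $H^{2n-1}_{Z''\setminus Z'}(\tilde X_m^\circ)=0$. At a point of $Z''\setminus Z'$ we have $\pi\La\subset\La'\subset\pi^n\bbW^2$ and $\La\not\subset\pi^n\bbW^2$. Thus $\La$ lies in the stratum $O=\pi^{n-1}X_{m-2n+2}\setminus Z_m$, which has codimension $2n-2$. On $O$, the map of vector bundles
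\[
\La/\pi\La\longrightarrow\pi^{n-1}\bbW^2/\pi^n\bbW^2
\]
has constant rank $1$, and $\La'/\pi\La$ has to be its kernel. Hence $Z''\setminus Z'$ is an open part of a section of the $\bbP^1$-bundle $a$ over $O$. Locally this section extends to a neighborhood in $X_m$, and we may translate it to $0\in\bbA^1$. Lemma \ref{depth} iii) applies with $c=2n-1$.
\end{proof}

\subsection{Lattices containing a vector}\label{vector}
Let $r\geq 1$ and $d\geq 0$ be integers, and let $R_0$ be a perfect $k$-algebra. Denote by $\calV=\calV(r,d,R_0)$ the affine $R_0$-scheme of tuples
\[
(\xi_1,\ldots,\xi_r,g)\in\bbW^{r+1}\qquad\text{with all digits $\xi_{j,1}$ invertible.}
\]
It is open in an infinite dimensional affine space over $R_0$. Let $\calV_s$ be the closed subscheme defined by the ideal
\begin{equation}\label{ideal}
J=(\xi_{1,0},\ldots,\xi_{r,0},g_0,\ldots,g_{d-1}).
\end{equation}
Thus $\calV_s$ is the locus where $\xi_j\in\pi\bbW^\times$ for all $j$, and $g\in\pi^d\bbW$.

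For the rest of this section, let $\calV=\calV(n,n,k)$, and consider the vector
\[
v=(f,g)\in\bbW^2,\qquad f=\xi_1\cdots\xi_n.
\]
At every point of $\calV$, the valuation of $f$ is at most $n$. Let $\partial\calV$ be the closed locus where $\pi$ divides $v$, and let $\calV^\circ$ be its complement. Note that $\calV_s\subset\partial\calV$. For a $\calV$-scheme $P$, write $P_s$ and $\partial P$ for the preimages of $\calV_s$ and $\partial\calV$.

Let $P_m\subset\calV\times X_m$ be the closed subscheme where $v\in\La$. The projection $P_m\to\calV$ is proper and surjective. Over $\calV^\circ$ it is an isomorphism, with inverse $\La=\bbW v+\pi^m\bbW^2$. The projection to $X_m$ factors through $X_m^\circ$. Let $S_m\subset P_m$ be the preimage of $Z_m$. Then $S_m\subset P_{m,s}$, and $S_m\to Z_m^\circ$ is surjective by \eqref{cell}.

Put $\tilde P_m=P_{m+1}\times_{X_{m+1}}\tilde X_m$, the scheme of tuples with $v\in\La'\subset\La$. It is also proper and surjective over $\calV$, and isomorphic to $\calV$ over $\calV^\circ$. Its projections $\alpha$ to $P_m$ and $\beta$ to $P_{m+1}$ satisfy $\alpha^{-1}(S_m)\subset\beta^{-1}(S_{m+1})$. As in \eqref{trans}, we get transition maps $\tau=(\beta^*)^{-1}\alpha^*$ on the groups
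\[
H^i_{S_m}(P_m,\partial P_m),\qquad H^i_{S_m}(P_m),\qquad H^i_{S_m}(\partial P_m).
\]
They are compatible with the long exact sequence of the pair, and with \eqref{trans} under pullback.

\begin{lem}\label{reduce}
i) The pullback $E_m\to H^{2n}_{S_m}(P_m)$ is injective.\smallskip\\
ii) The map $\tau$ is zero on $H^i_{S_m}(\partial P_m)$ for all $i$. Hence
\[
\varinjlim_m H^i_{S_m}(P_m,\partial P_m)\overset{\cong}{\longrightarrow}\varinjlim_m H^i_{S_m}(P_m).
\]
\end{lem}

\begin{proof}
i) By Lemma \ref{depth} ii), it suffices to show that $P_m\to X_m$ is flat. The scheme of pairs $(v,\La)\in\bbW^2\times X_m$ with $v\in\La$ is Zariski locally on $X_m$ a product with $\bbW^2$, and $P_m$ is its base change along $\calV\to\bbW^2$. So it is enough to see that the multiplication $(\bbW/\pi^e)^n\to\bbW/\pi^e$ is flat for every $e$. The tuples with valuations $e_1,\ldots,e_n\in[0,e]$ form a stratum of dimension $ne-\sum e_j$. It maps equivariantly onto an orbit of the unit group of dimension $e-\min(e,\sum e_j)$. Hence all fibers have dimension at most $(n-1)e$. A morphism between affine spaces of finite type with this property is flat, and so is its perfection.

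ii) Over $\partial\calV$, write $v=\pi v'$. At no point does $v'$ lie in $\pi^n\bbW^2$. Let $U\subset\partial P_{m+1}$ be the open subset where $v'\notin\La'$. It contains $S_{m+1}$. On $U$, the vector $v'$ spans a line subbundle of $\pi^{-1}\La'/\La'$. Thus $\La=\La'+\bbW v'$ defines a section $\sigma$ of $\beta$ over $U$, and the image of $\alpha\sigma$ does not meet $S_m$. For any class $\eta$ we get
\[
\tau(\eta)|_U=\sigma^*\beta^*\tau(\eta)=\sigma^*\alpha^*\eta=0,
\]
and $\tau(\eta)=0$ by excision.
\end{proof}

\subsection{Passage to adic spaces}
Let $Y$ be a scheme with a finitely generated ideal $J$, and put $Y_s=V(J)$. Denote by $Y^\an$ the analytic locus of the adic space attached to the $J$-adic completion of $Y$. This is a quasi-compact and quasi-separated perfectoid space of characteristic $p$. Let $C$ be a complete algebraically closed nonarchimedean field, with ring of integers $\calO_C$ and maximal ideal $C^{\circ\circ}$, and let $C^+\subset \calO_C$ be an open valuation subring. The $(C,C^+)$-points of $Y^\an$ are the morphisms $\Spec C^+\to Y$ under which $J$ generates a nonzero ideal contained in $C^{\circ\circ}$. Taking the image of the closed point defines the specialization map $\spe\colon Y^\an\to Y_s$. The following is an easy case of the comparison theorem for nearby cycles, cf.\ \cite[\S 3.5]{Hu}.

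\begin{lem}\label{compare}
For $S\subset Y_s$ closed with quasi-compact complement, there is a distinguished triangle, natural in $Y$ and $S$,
\[
\RG_S(Y)\longrightarrow\RG_S(Y_s)\longrightarrow\RG_{\spe^{-1}(S)}(Y^\an).
\]
\end{lem}

\begin{proof}
It suffices to show that the natural square
\[
\begin{array}{ccc}
\RG(Y)&\longrightarrow&\RG(Y\setminus Y_s)\\
\downarrow&&\downarrow\\
\RG(Y_s)&\longrightarrow&\RG(Y^\an)
\end{array}
\]
is homotopy cartesian, and to apply this to $Y$ and to $Y\setminus S$. Blowing up $J$ does not change the right column, and by proper base change it does not change the cone of the left column. By Zariski descent, we may then assume that $Y=\Spec A$ and $J=(z)$. Let $\hat A$ be the $z$-adic completion. The $z$-power torsion of the perfect ring $A$ is killed by $z$, so the square formed by $A$, $A[1/z]$, $\hat A$ and $\hat A[1/z]$ is homotopy cartesian. By the Artin-Schreier sequence, our square is obtained from this one by taking the fiber of $\varphi-1$. Here we use that $\hat A[1/z]$ is perfectoid, and that $\varphi-1$ is bijective on the radical of $z\hat A$, whose elements are topologically nilpotent.
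\end{proof}

Let $T$ be a quasi-compact and quasi-separated perfectoid space. Call a subset $D\subset T$ \emph{saturated} if it is closed and stable under generization. It is then the intersection of its quasi-compact open neighborhoods $U$. We put
\[
\RG(D)=\varinjlim_U\RG(U),
\]
and let $\RG(T,D)$ be the fiber of $\RG(T)\to\RG(D)$. The letter $K$ always denotes a closed subset with quasi-compact complement. By definition,
\begin{equation}\label{compact}
H^i(T,D)=\varinjlim_{K\cap D=\varnothing}H^i_K(T).
\end{equation}
For saturated $D$ and $D'$, the Mayer-Vietoris triangles of their neighborhoods give a distinguished triangle
\begin{equation}\label{mv}
\RG(T,D\cup D')\longrightarrow\RG(T,D')\longrightarrow\RG(D,D\cap D').
\end{equation}

Let $\iota\colon T'\to T$ be a morphism of such spaces which is injective on $(C,C^+)$-points and has closed image $D$. Then $D$ is saturated, the map $T'\to\varprojlim_U U$ is an isomorphism of diamonds, and cohomology takes this limit to a colimit, cf.\ \cite[Proposition 5.3, Lemma 11.11, Proposition 14.9]{Sch}. Hence
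\begin{equation}\label{inj}
\RG(D\cap D')\cong\RG(\iota^{-1}(D'))
\end{equation}
whenever $D'$ is saturated or quasi-compact open.

\subsection{An arrangement of divisors}
Let $\calV=\calV(r,d,R_0)$ be arbitrary, and put $\calT=\calV^\an$ with respect to the ideal \eqref{ideal}. A $(C,C^+)$-point of $\calT$ gives elements $\xi_j,g\in\bbW(C^+)$. Modulo $C^{\circ\circ}$, each $\xi_j$ is $\pi$ times a unit, and $g$ is divisible by $\pi^d$. The first part of the next lemma is standard, cf.\ \cite[\S 2.2]{FF}.

\begin{lem}\label{prime}
Let $\xi\in\bbW(C^+)$ with $\xi_0\in C^{\circ\circ}$ and $\xi_1\in (C^+)^\times$.\smallskip\\
i) The ring $\bbW(\calO_C)/\xi$ is a domain. Its nonzero elements are of the form $[z]\cdot\mathrm{unit}$ with $z\neq 0$, and each of them divides a power of $\pi$.\smallskip\\
ii) Let $h\in\bbW(C^+)$ with $h_0\in C^{\circ\circ}$. If $h=\xi h'$ with $h'\in\bbW(\calO_C)$, then $h'\in\bbW(C^+)$.
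\end{lem}

\begin{proof}
i) If $\xi_0=0$, then the ring is $\calO_C$, and $\pi=0$ in it. Otherwise it is $\pi$-torsion free and $\pi$-adically complete, its reduction modulo $\pi$ is $\calO_C/\xi_0$, and $\pi$ is a unit multiple of $[\xi_0]$. A nonzero element is of the form $\pi^e([y]+[\xi_0]h)$ with $|y|>|\xi_0|$, and hence is a unit multiple of $[\xi_0^ey]$. It divides a power of $\pi$, so it is not a zero divisor.

ii) Modulo $C^{\circ\circ}$, the element $h$ is divisible by $\pi$, and $\xi$ is $\pi$ times a unit of $\bbW(C^+/C^{\circ\circ})$. So the digits of $h'$ lie in $C^+$ modulo $C^{\circ\circ}$, and $C^{\circ\circ}\subset C^+$.
\end{proof}

We define subsets of $\calT$ by conditions on $(C,C^+)$-points:
\[
D_j=\{\xi_j\text{ divides }g\}\quad\text{if }d\geq 1,\qquad\qquad D_{ij}=\{\xi_j\text{ divides }\xi_i\}\quad\text{if }i\neq j.
\]
By Lemma \ref{prime}, these conditions are insensitive to enlarging $C$ and to replacing $C^+$ by $\calO_C$. Reducing modulo $C^{\circ\circ}$, we see that the quotient $\xi_i/\xi_j$ is a unit on $D_{ij}$. In particular, $D_{ij}=D_{ji}$.

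\begin{lem}\label{divisor}
Let $D$ be one of the sets $D_j$, $D_{ij}$. Then $D$ is saturated. There are a scheme $\calV'=\calV(r',d',R_0')$ with $r'+d'=r+d-1$ and an adic morphism from the completion of $\calV'$ to the completion of $\calV$ such that $\calV'_s\to\calV_s$ is an isomorphism, and $\calT'=\calV'^{\,\an}\to\calT$ is injective on $(C,C^+)$-points with image $D$.
\end{lem}

\begin{proof}
For $D=D_j$, take $\calV'=\calV(r,d-1,R_0)$ with coordinates $(\xi_1,\ldots,\xi_r,g')$, and substitute $g=\xi_jg'$. For $D=D_{ij}$, let $\Spec R_0'$ be the $R_0$-scheme of units $u\in\bbW^\times$. Take $\calV'=\calV(r-1,d,R_0')$ with coordinates $g$ and $\xi_l$ for $l\neq i$, and substitute $\xi_i=u\xi_j$. The digit $\xi_{i,1}$ is then invertible along $\calV'_s$, and hence on the completion.

In both cases, the preimage of $\calV_s$ is $\calV'_s$, so the morphism is adic. It is an isomorphism on these loci because multiplication by an element of $\pi\bbW^\times$ is bijective as a map $\pi^{d-1}\bbW\to\pi^d\bbW$, resp.\ $\bbW^\times\to\pi\bbW^\times$. A $(C,C^+)$-point of $\calT$ lifts to $\calT'$ if and only if it lies in $D$, and the lift is unique as $\bbW(C^+)$ is a domain. Thus $D$ is the image of a quasi-compact morphism. It is stable under specialization and generization, and hence is saturated.
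\end{proof}

An \emph{arrangement} $\calA$ in $\calT$ is a collection of sets $D_{ij}$ and $D_j$ which contains at most $d$ of the $D_j$. Let $|\calA|$ be the union of its members. If $\calA\neq\varnothing$, put $\Gamma_\calA=\RG(\calT,|\calA|)$. For the empty arrangement, let $\Gamma_\varnothing$ be the cone of $\RG(\calV_s)\to\RG(\calT)$.

\begin{prop}\label{arrangement}
For every arrangement $\calA$, we have $H^i(\Gamma_\calA)=0$ for $i<r+d$.
\end{prop}

\begin{proof}
By Lemma \ref{compare}, we have $\Gamma_\varnothing=\RG_{\calV_s}(\calV)[1]$. The subscheme $\calV_s$ is defined by the vanishing of $r+d\geq 1$ coordinates. So the case $\calA=\varnothing$ follows from Lemma \ref{depth} iii).

In general, we use induction on $r+d$, and then on the cardinality of $\calA$. Choose $D\in\calA$, put $\calA'=\calA\setminus\{D\}$, and let $\calT'\to\calT$ be as in Lemma \ref{divisor}. We claim that the preimage of $|\calA'|$ is $|\calA''|$ for an arrangement $\calA''$ in $\calT'$ which is empty if and only if $\calA'$ is empty.

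If $D=D_{ij}$, then the preimage of a member of $\calA'$ is obtained by replacing the index $i$ with $j$. As $D\notin\calA'$, this never makes two indices of one member equal. The number of members with one index does not increase, and $d'=d$.

If $D=D_j$, then the preimage of $D_{il}$ is the set $D'_{il}\subset\calT'$ with the same indices. If $D_i\in\calA'$, then $d\geq 2$. By Lemma \ref{prime} i), the element $\xi_i$ divides $\xi_jg'$ if and only if it divides $\xi_j$ or $g'$. So the preimage of $D_i$ is $D'_{ij}\cup D'_i$. There are at most $d-1=d'$ such indices $i$. This proves the claim.

We obtain a distinguished triangle
\[
\Gamma_\calA\longrightarrow\Gamma_{\calA'}\longrightarrow\Gamma_{\calA''}.
\]
For $\calA'\neq\varnothing$, it comes from \eqref{mv} and \eqref{inj}. For $\calA'=\varnothing$, it comes from \eqref{inj} and the isomorphism $\calV'_s\cong\calV_s$. If $i<r+d$, then the outer terms of the exact sequence
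\[
H^{i-1}(\Gamma_{\calA''})\longrightarrow H^i(\Gamma_\calA)\longrightarrow H^i(\Gamma_{\calA'})
\]
vanish by induction.
\end{proof}

\subsection{The limit over $m$}
We return to $\calV=\calV(n,n,k)$ and to the notation of \S\ref{vector}. Let $\calT^\circ\subset\calT$ be the open subset where $(f_0,g_0)\neq(0,0)$, and put
\[
\Delta=D_1\cup\ldots\cup D_n.
\]
If $f_0=g_0=0$ at a point, then some $\xi_j$ is $\pi$ times a unit and divides $g$. Hence $\calT\setminus\Delta\subset\calT^\circ$.

Let $P\to\calV$ be proper and surjective, and an isomorphism over $\calV^\circ$. By the valuative criterion, the quasi-compact map $q\colon P^\an\to\calT$ is closed and surjective, and it is an isomorphism over $\calT^\circ$. We regard $\calT^\circ$ as an open subset of $P^\an$. Its complement is the image of $(\partial P)^\an$. For $S\subset P_s$ closed with quasi-compact complement, put
\[
\Omega(S)=\spe^{-1}(S)\cap\calT^\circ.
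\]

\begin{lem}\label{tube}
There is an isomorphism, natural in $P$ and $S$,
\[
H^{i+1}_S(P,\partial P)\cong\varinjlim_{K\subset\Omega(S)}H^i_K(\calT),
\]
where $K$ runs through the closed subsets of $\calT$ with quasi-compact complement which are contained in $\Omega(S)$.
\end{lem}

\begin{proof}
Put $\Sigma=\spe^{-1}(S)$. Apply Lemma \ref{compare} to $P$ and to $\partial P$. As $(\partial P)_s=P_s$, we find that $\RG_S(P,\partial P)[1]$ is the fiber of
\[
\RG_\Sigma(P^\an)\longrightarrow\RG_\Sigma((\partial P)^\an).
\]
By \eqref{inj}, this fiber is the colimit of $\RG_{\Sigma\setminus U}(P^\an)$ over the quasi-compact open neighborhoods $U$ of $P^\an\setminus\calT^\circ$. The sets $\Sigma\setminus U$ are exactly the subsets of $\Omega(S)$ which are closed with quasi-compact complement in $P^\an$. By the properties of $q$, a subset $K\subset\calT^\circ$ is closed with quasi-compact complement in $P^\an$ if and only if it is so in $\calT$. For such $K$, excision gives $\RG_K(P^\an)=\RG_K(\calT^\circ)=\RG_K(\calT)$.
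\end{proof}

Put $\Omega_m=\Omega(S_m)$. Computing on $\tilde P_m$, we see that $\Omega_m\subset\Omega_{m+1}$, and that $\tau$ corresponds under Lemma \ref{tube} to the map induced by this inclusion.

\begin{lem}\label{exhaust}
The sets $\Omega_m$ are disjoint from $\Delta$. Every closed subset $K\subset\calT$ with quasi-compact complement which is disjoint from $\Delta$ is contained in some $\Omega_m$.
\end{lem}

\begin{proof}
Consider a $(C,C^+)$-point of $D_j\cap\calT^\circ$, and let $\La\in X_m(C^+)$ be the lattice given by its lift to $P_m$. Write $v=\xi_jv'$ with $v'\in\bbW(C^+)^2$. Since $\pi$ does not divide $v$, the element $\xi_j$ is a unit of $\bbW(C)$. So $v'\in\La$ holds at the generic point of $\Spec C^+$. This is a closed condition, so it also holds at the closed point. There the first coordinate of $v'$ has valuation $n-1$. Thus $\La$ does not specialize into $Z_m$, and the point is not in $\Omega_m$.

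Next, consider a $(C,\calO_C)$-point outside $\Delta$. By Lemma \ref{prime} i), each ideal $(\xi_j,g)\subset\bbW(\calO_C)$ contains a power of $\pi$. The product of these ideals is contained in $(f,g)$. Hence there are $e\geq n$ and $x,y\in\bbW(\calO_C)$ with $fy-gx=\pi^e$. The lattice with basis $v$ and $\pi^n(x,y)$ is a point of $X_{e+n}(\calO_C)$. It contains $v$, and it specializes into $Z_{e+n}$. So our point lies in $\Omega_{e+n}$.

Every point of $\calT\setminus\Delta$ is a specialization of a point of rank one in $\calT\setminus\Delta$, and $\Omega_m$ is closed in $\calT^\circ$. Hence the $\Omega_m$ cover $\calT\setminus\Delta$. The subsets $K\cap\Omega_m$ of the spectral space $K$ are constructible and form an increasing cover. As the constructible topology is compact, one of them is equal to $K$.
\end{proof}

\begin{prop}\label{vanish}
For all $n\geq 1$ and $m\geq 2n$, we have $E_m=0$.
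\end{prop}

\begin{proof}
By Lemmas \ref{persist} and \ref{reduce}, the group $E_m$ embeds into $\varinjlim_l H^{2n}_{S_l}(P_l,\partial P_l)$. By Lemmas \ref{tube} and \ref{exhaust} and by \eqref{compact}, this colimit is
\[
\varinjlim_{K\cap\Delta=\varnothing}H^{2n-1}_K(\calT)=H^{2n-1}(\calT,\Delta).
\]
The last group vanishes by Proposition \ref{arrangement}, applied to $r=d=n$ and $\calA=\{D_1,\ldots,D_n\}$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $Y=X_m$, which is Cohen-Macaulay by Lemma \ref{cm}. If the perverse sheaf $N$ in \eqref{defN} is nonzero, then its support is $Z_m=\pi^nX_{m-2n}$ for some $n\geq 1$. Lemma \ref{criterion}, applied to the open orbit $Z_m^\circ$, gives $E_m\neq 0$. This contradicts Proposition \ref{vanish}. So $X_m$ is $\varphi$-rational.

Next let $Y=\prod_j Y_j$ be a product of varieties $X_m$ for possibly different rings $\calO$. If $Y$ is not $\varphi$-rational, then Lemmas \ref{cm} and \ref{criterion} give a product of cells $Z=\prod_j Z_j$ of codimension $c=\sum_j c_j>0$ with $H^c_Z(Y)\neq 0$. Say $c_1>0$. By Lemma \ref{depth} i) and the K\"unneth formula, there are affine open subsets $V_j\subset Y_j$ and a nonzero $\varphi$-fixed element
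\[
\eta\in\textstyle\bigotimes_j M_j,\qquad M_j=H^{c_j}_{Z_j\cap V_j}(V_j,\calO_{V_j}),
\]
where the tensor product is taken over $k$. Let $\mathfrak p$ be the prime ideal of $Z_1\cap V_1$. Every $z\in\mathfrak p$ has a power $z^{p^e}$ which kills $\eta$. Applying $\varphi^{-e}$ gives $z\eta=0$. Hence $M_1$ contains a nonzero element killed by $\mathfrak p$. The module $M_1$ embeds into its localization $M_{1,\mathfrak p}$, since proper closed subsets of $Z_1$ have depth $>c_1$. The elements of $M_{1,\mathfrak p}$ killed by $\mathfrak p$ form a nonzero submodule stable under $\varphi$. As $Y_1$ is $\varphi$-rational, it is all of $M_{1,\mathfrak p}$. But $M_{1,\mathfrak p}$ is the top local cohomology of a local domain of positive dimension, so it is divisible by any nonzero element of $\mathfrak p$. This is a contradiction.

Finally let $G$ be as in the theorem. Its Iwahori-Weyl group is the semidirect product of the affine Weyl group with the stabilizer of an alcove \cite[(1.6)]{Ri}. Translating by the stabilizer, we identify each Schubert variety of $G$ with one of the simply connected cover $G_{\mathrm{sc}}$ of the derived group, cf.\ \cite[\S 3]{AGLR}. Since $k$ is algebraically closed, $G_{\mathrm{sc}}$ is a product of groups $\mathrm{Res}_{F'/F}\SL_2$. Its Schubert varieties are products of Schubert varieties for $\SL_2$ over the fields $F'$.

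For $\SL_2$, the affine Weyl group is infinite dihedral, and an element $w\neq 1$ has both a left and a right descent. The left descent shows that a Schubert variety of positive dimension in the flag variety of a vertex is stable under a maximal parahoric group. So it is isomorphic to some $X_m$. The right descent shows that a Schubert variety of positive dimension in the full affine flag variety is a $\bbP^1$-bundle over some $X_m$. Thus every Schubert variety of $G$ is smooth over a product of varieties $X_m$. Smooth pullback preserves intersection complexes up to a shift, and the theorem follows.
\end{proof}

For a dominant coweight $\lambda$ of $\GL_2$, let $\IC_\lambda$ be the intersection complex of the corresponding Schubert variety in the Witt vector affine Grassmannian. Over Laurent series fields, the following statements are part of the mod $p$ Satake equivalence of Cass \cite{Ca}.

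\begin{cor}
i) For all dominant $\lambda$ and $\mu$, there is an isomorphism $\IC_\lambda*\IC_\mu\cong\IC_{\lambda+\mu}$.\smallskip\\
ii) The category of $L^+\GL_2$-equivariant perverse $\Fp$-sheaves on the Witt vector affine Grassmannian is stable under convolution. Total cohomology is an exact and faithful functor on it.
\end{cor}

\begin{proof}
After a central twist, we may assume that $\lambda=(m,0)$ and $\mu=(l,0)$. Let $Y_m$ be the iterated $\bbP^1$-bundle of chains $\bbW^2\supset\La_1\supset\ldots\supset\La_m$ with $\La_i\in X_i$. By \eqref{acyclic} and induction, the direct image of $\Fp$ along $Y_m\to X_m$ is $\Fp$. The same then holds for the first map and for the composition in
\[
Y_{m+l}\longrightarrow X_m\,\tilde\times\,X_l\longrightarrow X_{m+l},
\]
and hence for the second map. Now i) follows from Theorem \ref{main}.

Equivariant perverse sheaves have finite length. As stabilizers are connected, the simple ones are the $\IC_\lambda$. So the first assertion of ii) follows from i). Moreover, $\RG(X_m)=\RG(Y_m)=\Fp$. Thus $\IC_\lambda$ has one-dimensional cohomology, placed in a degree whose parity is constant on each connected component. This gives the second assertion.
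\end{proof}

\begin{rmk}
i) By \cite[\S 1.1]{CL}, Theorem \ref{main} is equivalent to the statement that every model of finite type of these Schubert varieties has $F$-nilpotent singularities.\smallskip\\
ii) Let $U\subset\SL_2$ be a maximal unipotent subgroup. The affine closure of $\SL_2/U$ is the plane in which the vector $v$ varies, and its smoothness is what starts the induction in Proposition \ref{arrangement}. For simple groups of higher rank, the corresponding affine closure is singular, and the argument does not apply as it stands.
\end{rmk}

\end{document}
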